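\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\sla}[1]{#1\!\!\!/}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}}
\begin{document}

\begin{center}
{\Large\textbf{RG FLOWS AND DUALITY IN THREE DIMENSIONS\\[4pt]
BEYOND THE FIRST ORDER OF THE 1/N EXPANSION}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1truecm
\begin{center}\textbf{Abstract}\end{center}

I consider any number of sets of massless fermions coupled with different strengths to one $\sigma$-field. The flows of these models are known to the order $1/N$. I compute the beta functions to the order $1/N^2$, exactly in the couplings and for every dimension $2<d<4$. The new terms are scheme independent. I integrate the flow in closed form and obtain the $\sigma$ and fermion propagators at the next-to-leading-log level, with manifest duality. A by-product is the $1/N^2$ dimension of the flavor-breaking Yukawa operator of the Gross-Neveu model. I also show that, to all orders in $1/N$, the flow is a gradient flow and its trajectories are given by hyperlogarithms.

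\vfill\eject

\section{Introduction}

An RG flow between two interacting fixed points can seldom be followed from one end to the other. Anselmi \cite{largeN,source} found a family of three-dimensional flows where this is possible. Several large sets of fermions are coupled to a field $\sigma$ that has no kinetic term. The ratios of the couplings run slowly, the fixed points are Gross-Neveu theories plus free fermions, and the permutations of the sets act as strong-weak coupling dualities. In \cite{source} the beta functions were computed and integrated to the order $1/N$, and correlators were written at the leading-log level.

To my knowledge, this is still the highest order available along the flows. The inequalities of \cite{ineq} were tested with the same beta functions. The related boundary flows of Di Pietro, Lauria and Niro \cite{dln,dln2} are also exact in the couplings and of first order in $1/N$. Higher orders are known at the fixed points \cite{gracey,dksv,ms,archi}, but the known exponents do not determine the flow between them.

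In this paper I obtain the following results for the fermion models.

$i$) The beta functions to the order $1/N^2$, for any number of sets and any $2<d<4$. In three dimensions they are given by (\ref{beta3}).

$ii$) The closed-form solution of the RG equations to this order, eq.~(\ref{integrals}), and the propagators at the next-to-leading-log level, eqs.~(\ref{sigprop}) and (\ref{psiprop}).

$iii$) The solution of the RG equations to all orders in $1/N$, in terms of hyperlogarithms. For two sets it is elementary, eq.~(\ref{allK1}).

$iv$) A gradient formula valid to all orders, eq.~(\ref{gradient}). In three dimensions the potential can be chosen to equal the sphere free energy at every fixed point.

The method is to show that the flow is governed by one universal polynomial at each order. At the second order this polynomial has two coefficients. I compute one of them from two-loop graphs. The other then follows from the published dimension of $\sigma$.

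Irreversibility was one motivation of \cite{source}. In three dimensions the inequality between the free energies of the end points is now a theorem \cite{ch}. The gradient property is a stronger statement. It has recently been derived to all orders for weakly coupled flows near a critical dimension \cite{reehorst}, which do not include the flows studied here.

I take for granted the standard renormalizability of the $1/N$ expansion \cite{parisi,rosen,largeN}. Statements ``to all orders'' refer to the formal series in $1/N$, and positivity refers to any truncation of it at sufficiently large $N$. The scalar models and the $\sigma^2$ correlators of \cite{source} are not treated.

In section 2 I derive the beta functions and the gradient formula. In section 3 I solve the RG equations, and in section 4 I write the correlators. Sections 5 and 6 deal with a limit and with two-component spinors. Section 7 contains the conclusions. The two-loop calculation is in the appendix.

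\section{Fermion models}

The Euclidean lagrangian is
\begin{equation}
\mathcal L=\sum_{I=0}^K\sum_{i=1}^{N_I}\overline\psi{}^I_i(\sla\partial+\lambda_I\sigma)\psi^I_i ,
\end{equation}
in dimension $d=2h$, with $2<d<4$. Until section 6 I assume the discrete chiral symmetry of four-component spinors, so that fermion loops with an odd number of vertices vanish. I set $n_I=N_I\,\mathrm{tr}\,1$, which is $4N_I$ in three dimensions, and $n=\sum_In_I$. The expansion is in $1/n$ at fixed positive ratios $n_I/n$.

\head{Variables and dualities.} It is convenient not to renormalize $\sigma$ and to let all $K+1$ couplings run. Their overall scale only fixes the normalization of $\sigma$. Define
\begin{equation}
s=\sum_In_I\lambda_I^2,\qquad x_I=\frac{\lambda_I^2}{s},\qquad p_j=\sum_In_Ix_I^j .
\end{equation}
The fermion bubbles give the $\sigma$-propagator
\begin{equation}
\frac{\mathcal N_d}{s\,|k|^{d-2}},\qquad
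\mathcal N_d=-\frac{(4\pi)^h\,\Gamma(d-1)}{\Gamma(h)^2\,\Gamma(1-h)},\qquad \mathcal N_3=16 .
\end{equation}
Since $p_1=1$, we have $0\le x_I\le1/n_I$. Thus $x_I=\mathcal O(1/n)$ and $p_j=\mathcal O(n^{1-j})$ uniformly on the whole space of couplings. I assign \emph{weight} $1$ to $x_I$ and weight $j-1$ to $p_j$.

The variables of \cite{source} are $N=N_0$, $r_I=N_I/N_0$, $\alpha_I=x_I/x_0$ and $D=(1+\sum_{J\ge1}r_J\alpha_J)^{-1}$, so that $x_I=\alpha_ID/n_0$. The dualities, such as $\alpha\to1/\alpha$, $r\to1/r$, are just the permutations of the pairs $(n_I,\lambda_I)$.

\head{Renormalization.} Power divergences are subtracted away. I use subtraction schemes in which each counterterm is the flavor factor of its graph times a number independent of the $n_I$ and $\lambda_I$. Minimal subtraction is an example, and all such schemes respect duality. A dot denotes $\dd/\dd t$, with $t=\ln\mu$, and $\eta_I$ is twice the anomalous dimension of $\psi^I$.

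I claim that, to all orders,
\begin{equation}
\frac{\dd\ln\lambda_I^2}{\dd t}=f(x_I;p),\qquad \eta_I=\eta(x_I;p),
\label{structure}
\end{equation}
where the terms of order $1/n^j$ in $f$ and $\eta$ are polynomials of weight $j$ in $x,p_2,p_3,\dots$. These polynomials are divisible by $x$, and their coefficients do not depend on $I$, $K$ or the $n_J$.

To prove this, consider a one-particle irreducible loop graph for the self-energy of $\psi^I$ or for its Yukawa vertex. Distribute the factor $1/s$ of each $\sigma$-line equally between its two ends. A closed loop with $2j$ vertices gives $p_j$, with $j\geq2$ because the bubbles are resummed. The open line of a self-energy graph has an even number of vertices and gives $x_I^l$, with $l\ge1$. In a vertex graph the open line has an odd number of vertices, at least three by irreducibility. The flavor factor is then $\lambda_Ix_I^l\prod p_j$ with $l\geq1$, wherever the external $\sigma$ is attached. Graphs with counterterms have the same form.

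The Callan-Symanzik equations determine $f$ and $\eta$ from these functions, recursively in the weight. The recursion stays in the stated class of polynomials, because (\ref{structure}) implies
\begin{equation}
\dot x_I=x_I\left(f(x_I;p)-\bar f\right),\qquad \frac{\dot s}{s}=\bar f\equiv\sum_Jn_Jx_Jf(x_J;p),
\label{replicator}
\end{equation}
and $\bar f$ is a polynomial in the $p_j$. This proves the claim.

In particular,
\begin{equation}
f=ax+bx^2+c\,xp_2+\mathcal O(n^{-3}).
\label{f2}
\end{equation}
The beta function of $\alpha_I$ is $\alpha_I(f(x_I;p)-f(x_0;p))$. This is the exact relation of \cite{largeN} between the beta function and the two dual anomalous dimensions of $\sigma$.

\head{Scheme independence.} The only change of scheme that can affect (\ref{f2}) is $\lambda_I^2\to\lambda_I^2(1+vx_I)$, with $v$ constant. It adds $v\dot x=avx(x-p_2)$ to $f$. It also changes $x$ into $x+vx(x-p_2)$, and rewriting $ax$ in the new variable subtracts the same amount. So $a$, $b$ and $c$ are scheme independent. The scheme dependence expected in \cite{source} at this order is present in $\eta$, but not in the beta functions.

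\head{The second order of the large $N$ expansion.} When $m$ fermion components have equal couplings and the others are free, we are at the Gross-Neveu fixed point, with $x=1/m$ and $p_j=m^{1-j}$. Call $\epsilon(m)$ the value of $f$ there. Then $s\propto\mu^{\epsilon}$, and the $\sigma$-propagator scales like $|k|^{2-d-\epsilon}$. Hence
\begin{equation}
\epsilon(m)=2(1-\Delta_\sigma)=\frac am+\frac{b+c}{m^2}+\mathcal O(m^{-3}).
\label{eps}
\end{equation}
The known exponents \cite{gracey,dksv}, in the form collected in appendix A of \cite{ms}, are
\[
2\Delta_\psi=d-1+\frac{\eta_1}{m}+\frac{\eta_2}{m^2}+\dots,\qquad
\Delta_\sigma=1-\frac{\eta_1+\kappa_1}{m}-\frac{\eta_2+\kappa_2}{m^2}+\dots,
\]
with
\begin{align*}
\eta_1&=-\frac{2\,\Gamma(d-1)}{\Gamma(h+1)\Gamma(h)\Gamma(h-1)\Gamma(1-h)},\qquad \kappa_1=\frac{h\,\eta_1}{h-1},\\
\eta_2&=\eta_1^2\left[\frac1{2h}-\frac{h}{2(h-1)^2}+\frac{2h-1}{h-1}B\right],\\
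\kappa_2&=\frac{h\,\eta_1^2}{h-1}\left[\frac{2h-1}{h-1}B-3hC-2h-1-\frac6{h-1}-\frac4{(h-1)^2}\right].
\end{align*}
Here $B=\Psi(2h-1)+\Psi(1-h)-\Psi(1)-\Psi(h-1)$ and $C=\Psi'(1)-\Psi'(h-1)$, where $\Psi=\Gamma'/\Gamma$. In three dimensions $\eta_1=8/(3\pi^2)$, $B=3$ and $C=-\pi^2/3$.

Formula (\ref{eps}) fixes $a$ and $b+c$. The coefficient $b$ multiplies a term without $p_j$, so it comes entirely from graphs without closed fermion loops. These are computed in the appendix. The result is
\begin{equation}
\boxed{\;a=4\,\frac{d-1}{d-2}\,\eta_1,\qquad b=-\frac{a^2}{2d},\qquad c=2(\eta_2+\kappa_2)+\frac{a^2}{2d}.\;}
\label{abc}
\end{equation}
In three dimensions
\begin{equation}
a=\frac{64}{3\pi^2},\qquad b=-\frac{2048}{27\pi^4},\qquad c=-\frac{64\,(272-27\pi^2)}{27\pi^4},
\label{abc3}
\end{equation}
and the beta functions read, up to $\mathcal O(N^{-3})$,
\begin{align}
\beta_I=\frac{16}{3\pi^2N}\,\alpha_I(\alpha_I-1)D\,\bigg[1&-\frac{8}{9\pi^2N}(1+\alpha_I)D\nonumber\\
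&-\frac{272-27\pi^2}{36\pi^2N}\Big(1+\sum_{J=1}^Kr_J\alpha_J^2\Big)D^2\bigg].
\label{beta3}
\end{align}
The first term is the result of \cite{largeN,source}.

The appendix also gives, in the scheme specified there,
\begin{equation}
\eta=\eta_1x\,(1+wp_2)+\frac{a^2x^2}{4d(d-1)}+\mathcal O(n^{-3}),\qquad
w=\frac a2\left[B-\frac4{d(d-2)}\right].
\label{eta}
\end{equation}
In three dimensions $w=160/(9\pi^2)$.

\head{Checks.} The two-loop calculation can be tested against three results that were not used in it.

$i$) The non-singlet bilinear $\overline\psi T\psi$, with $T$ a traceless flavor matrix, has anomalous dimension $\frac12ax(1+wp_2)+\frac12bx^2$ (see the appendix). At the three-dimensional fixed point this gives
\[
\Delta_{\overline\psi T\psi}=2+\frac{32}{3\pi^2m}+\frac{5120-1024}{27\pi^4m^2}.
\]
The known $1/m^2$ coefficient is $4096/(27\pi^4)$ (table 2 of \cite{archi}).

$ii$) The constant $w$ is also the first correction to the amplitude of the $\sigma$-propagator. It agrees for every $d$ with eq.~(B.6) of \cite{ms}.

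$iii$) With $G=ax/2$, the graphs without closed loops give $\dot\lambda/\lambda=G-G^2/d$. In four-dimensional Yukawa theory the corresponding terms are $3y-\frac94y^2$, with $y=\lambda^2/(16\pi^2)$ \cite{fgkt}. This is $G-G^2/4$ with $G=3y$.

\head{Fixed points.} Introduce the divided difference
\[
\theta_{IJ}=\frac{f(x_I;p)-f(x_J;p)}{x_I-x_J}=a+b(x_I+x_J)+cp_2+\dots .
\]
It is symmetric in $I,J$ and polynomial at each order. It is positive on the whole space of couplings, since $a>0$. From (\ref{replicator}),
\begin{equation}
\frac{\dd}{\dd t}\ln\frac{x_I}{x_J}=\theta_{IJ}\,(x_I-x_J).
\label{ratio}
\end{equation}
So, to all orders, the fixed points are exactly those where the nonzero $x_I$ are equal. In the infrared all nonzero couplings become equal, and in the ultraviolet only the largest ones survive.

Linearize (\ref{ratio}) at a fixed point with $m$ interacting components. Switching on a free set has eigenvalue $-\epsilon(m)$. Splitting the interacting sets has eigenvalue $\omega(m)=x\,\partial_xf$, that is
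\begin{equation}
\omega(m)=\frac am+\frac{2b+c}{m^2}+\mathcal O(m^{-3})=\epsilon-\frac{\epsilon^2}{2d}+\mathcal O(m^{-3}).
\label{omega}
\end{equation}
The operator that splits the couplings is $\sigma\overline\psi T\psi$, and its dimension is $d+\omega$. In three dimensions
\begin{equation}
\Delta_{\sigma\overline\psi T\psi}=3+\frac{64}{3\pi^2m}-\frac{64\,(112-9\pi^2)}{9\pi^4m^2}+\mathcal O(m^{-3}).
\end{equation}
The $1/m^2$ term appears to be new. It corrects the rate at which the full flavor symmetry emerges in the infrared.

\head{Gradient formula.} The variables $e_I=\lambda_I\sqrt{n_I/s}$ lie on the unit sphere $S^K$, and $x_I=e_I^2/n_I$. Let $\mathcal R_{IJ}=e_J\partial/\partial e_I-e_I\partial/\partial e_J$ be the generators of rotations. Then $\mathcal R_{IJ}\,p_2=4e_Ie_J(x_I-x_J)$, while (\ref{replicator}) becomes
\[
\dot e_I=\frac12\sum_J\theta_{IJ}\,e_Ie_J^2\,(x_I-x_J).
\]
Therefore every function $\varphi$ on $S^K$ satisfies
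\begin{equation}
\dot\varphi=\frac18\sum_{I<J}\theta_{IJ}\,(\mathcal R_{IJ}\,p_2)(\mathcal R_{IJ}\,\varphi).
\label{gradient}
\end{equation}
The tensor $\sum_{I<J}\mathcal R_{IJ}\otimes\mathcal R_{IJ}$ is the inverse of the round metric. So $\frac18\sum_{I<J}\theta_{IJ}\mathcal R_{IJ}\otimes\mathcal R_{IJ}$ is symmetric, smooth and positive definite everywhere, including the fixed points. Formula (\ref{gradient}) states that the flow is the gradient of $p_2$ with respect to this inverse metric, to all orders. At the first order (\ref{replicator}) is a replicator equation, whose gradient form is due to Shahshahani \cite{shah}.

At a fixed point $p_2=1/m$. In three dimensions the sphere free energy of that fixed point is
\[
nF_{\rm free}+F_0+\frac{F_1}{m}+\frac{F_2}{m^2}+\dots,
\]
with $F_1=4/(9\pi^2)$ \cite{tarno,ft}. Let $\mathcal F$ be this series with $1/m$ replaced by $p_2$. Since $F_1>0$, we can use $\mathcal F$ as the potential, dividing the inverse metric by $\dd\mathcal F/\dd p_2>0$. The function $\mathcal F$ is duality invariant, decreases strictly towards the infrared along every nontrivial trajectory, and equals the free energy at all the fixed points.

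\section{Solution of the RG equations}

I drop the free sets and merge the sets with equal couplings. In terms of $u_I=1/\lambda_I^2$ we have $s=\sum_In_I/u_I$ and $x_I=1/(su_I)$, and
\begin{equation}
\dot u_I=-\frac1s\,\frac{f(x_I;p)}{x_I}=-\frac{a+bx_I+cp_2+\dots}{s}.
\label{ueq}
\end{equation}
At the first order all the $u_I$ move by a common translation.

\head{The second order.} The equation $\sum_In_I/(u_I-z)=0$ has $K$ simple roots $z_1,\dots,z_K$, one between each pair of consecutive $u_I$. In particular, the roots are positive. Define
\begin{gather}
Y_{IJ}=\frac{\delta_{IJ}}{n_I}\ln u_I+\sum_{\ell=1}^K\rho^{IJ}_\ell\ln z_\ell,\label{Y}\\
\frac1{\rho_\ell^{IJ}}=-(u_I-z_\ell)(u_J-z_\ell)\sum_L\frac{n_L}{(u_L-z_\ell)^2}.\nonumber
\end{gather}
The general solution of the RG equations to the second order is
\begin{equation}
\boxed{\begin{aligned}
\ln|u_I-u_J|+\frac ba\,Y_{IJ}&=\text{const}\qquad(I\ne J),\\
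\sum_In_I\ln u_I+\frac{b+c}{a}\ln s&=-a\ln\frac\mu\Lambda ,
\end{aligned}}
\label{integrals}
\end{equation}
where $\Lambda$ is an integration constant. More precisely, the $t$-derivatives of these relations hold up to $\mathcal O(n^{-3})$ and $\mathcal O(n^{-2})$, respectively, uniformly in the couplings. In both cases this is a relative error $\mathcal O(n^{-2})$ on the rate of the flow.

To prove this, let $R_{IJ}(u)=sx_Ix_J=1/(su_Iu_J)$, and let $u+\tau$ denote the common translation of all the $u_L$ by $\tau$. Partial fractions give
\[
R_{IJ}(u+\tau)=\frac{\delta_{IJ}}{n_I(u_I+\tau)}+\sum_\ell\frac{\rho^{IJ}_\ell}{z_\ell+\tau},
\]
and the residues add up to $1/n$. Hence
\[
Y_{IJ}=\int_0^\infty\dd\tau\left[\frac1{n(1+\tau)}-R_{IJ}(u+\tau)\right],\qquad
\sum_L\frac{\partial Y_{IJ}}{\partial u_L}=R_{IJ}.
\]
We have $R_{IJ}\le1/(n_{\min}u_{\min})$, $|\partial\ln R_{IJ}/\partial u_L|\le3/u_{\min}$ and $s\ge n_{\min}/u_{\min}$. The integral representation then gives $s^{-1}|\partial Y_{IJ}/\partial u_L|\le3/n_{\min}^2$. Inserting (\ref{ueq}), we get uniformly
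\begin{equation}
\dot Y_{IJ}=-a\,x_Ix_J+\mathcal O(n^{-3}).
\label{Ydot}
\end{equation}
On the other hand, $u_I-u_J=(x_J-x_I)/(sx_Ix_J)$, so (\ref{ueq}) implies
\[
\frac{\dd}{\dd t}\ln|u_I-u_J|=b\,x_Ix_J+\mathcal O(n^{-3}).
\]
This proves the first line of (\ref{integrals}). The second line follows from
\[
\frac{\dd}{\dd t}\sum_In_I\ln u_I=-a-(b+c)p_2+\mathcal O(n^{-2}),\qquad
\frac{\dot s}{s}=ap_2+\mathcal O(n^{-2}).
\]
The $K$ relations with $I=0$ and the last relation determine all the $u_I$. Indeed, at the leading order the former fix the differences, and the latter is monotonic under the common translation. The system (\ref{integrals}) is manifestly symmetric under the dualities.

\head{Two sets, to all orders.} For $K=1$ write $\alpha=\alpha_1$ and $r=r_1$. By (\ref{ratio}),
\[
\frac1\beta=\frac{n_0(1+r\alpha)}{\alpha(\alpha-1)\,\theta_{01}} .
\]
Since $x_0=D/n_0$ and $x_1=(1-D)/n_1$, each order of $1/\theta_{01}$ is a polynomial in $D=1/(1+r\alpha)$. So each order of $1/\beta$ is a rational function whose only poles are at $\alpha=0,1,-1/r$. The first two poles are simple, with residues $-1/\epsilon(n_0)$ and $1/\omega(n)$. At infinity $1/\beta\sim1/(\epsilon(n_1)\alpha)$, which fixes the third residue. Integrating,
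\begin{equation}
\frac\mu\Lambda=\alpha^{-1/\epsilon(n_0)}\,|1-\alpha|^{1/\omega(n)}\,(1+r\alpha)^{\chi}\,\mathrm e^{P(D)},\qquad
\chi=\frac1{\epsilon(n_0)}+\frac1{\epsilon(n_1)}-\frac1{\omega(n)},
\label{allK1}
\end{equation}
where $P$ is a polynomial at each order. To the second order $\theta_{01}$ is quadratic in $D$. The pole at $-1/r$ is then simple, so $P=0$ and $\chi=-c/a^2$. In three dimensions, up to $\mathcal O(1/N)$,
\begin{gather*}
\frac1{\epsilon(n_I)}=\frac{3\pi^2N_I}{16}+\frac{304-27\pi^2}{192},\qquad
\frac1{\omega(n)}=\frac{3\pi^2(N_0+N_1)}{16}+\frac{336-27\pi^2}{192},\\
\chi=\frac{272-27\pi^2}{192}.
\end{gather*}

\head{Any number of sets, to all orders.} Parametrize a trajectory by $\tau$, with $\dot\tau=-a/s$ and $\tau=0$ at the initial point. Let $z_\ell$ now be the roots at that point. Let $\mathcal H_j$ be the space spanned by the hyperlogarithms \cite{chen}
\[
\int_0^\tau\frac{\dd\tau_1}{\tau_1+z_{\ell_1}}\int_0^{\tau_1}\frac{\dd\tau_2}{\tau_2+z_{\ell_2}}\cdots\int_0^{\tau_{l-1}}\frac{\dd\tau_l}{\tau_l+z_{\ell_l}},\qquad 0\le l\le j,
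\]
with coefficients that are rational in $\tau$ and have finite poles only at the points $-z_\ell$. I prove that
\begin{equation}
u_I=u_I(0)+\tau+\sum_{j\ge1}\frac{U_{I,j}(\tau)}{n^j},\qquad
t=-\sum_I\frac{\ln u_I}{\epsilon(n_I)}+\text{const}+\sum_{j\ge1}\frac{T_j(\tau)}{n^{j-1}},
\label{allK}
\end{equation}
with $U_{I,j},T_j\in\mathcal H_j$.

The shuffle product gives $\mathcal H_i\mathcal H_j\subset\mathcal H_{i+j}$. Partial fractions and integration by parts show that the primitive of an element of $\mathcal H_j$ lies in $\mathcal H_{j+1}$.

The function $Q(u)=s\prod_Ju_J$ is a polynomial, and $x_I=\prod_{J\neq I}u_J/Q$. Therefore each order of
\[
\frac{\dd u_I}{\dd\tau}=\frac{f(x_I;p)}{ax_I}=1+\mathcal O(1/n)
\]
is a polynomial in $u$ divided by a power of $Q$. On the line $u(0)+\tau$ we have $Q=n\prod_\ell(\tau+z_\ell)$. Expanding around this line, $\dd U_{I,j}/\dd\tau$ is a sum of elements of $\mathcal H_0$ times products of $U$'s of total order at most $j-1$. By induction $U_{I,j}\in\mathcal H_j$.

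Next, let $T=t+\sum_I\ln u_I/\epsilon(n_I)$, so that
\[
\dot T=1-\sum_I\frac{f(x_I;p)}{\epsilon(n_I)} .
\]
Its leading order is $1-\sum_In_Ix_I=0$. Each higher order is a polynomial in the $x_I$, which can be made homogeneous using $\sum_In_Ix_I=1$. By the definition of $\epsilon$, this polynomial vanishes at the $K+1$ points where only one $x_I$ is nonzero. So each of its monomials contains a factor $x_Ix_J$ with $I\ne J$. Since $sx_Ix_J=\prod_{L\ne I,J}u_L/Q$, the only denominators in $\dd T/\dd\tau=-s\dot T/a$ are powers of $Q$. The previous argument then gives $T_j\in\mathcal H_j$.

The infrared end of the flow is $\tau=+\infty$. The ultraviolet end is the point where the smallest $u_I$ vanishes, which for large $n$ lies to the right of all the $-z_\ell$. Thus $U_{I,j}$ and $T_j$ are analytic along the whole trajectory, including its ultraviolet end.

\section{Correlation functions}

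Count $\ln(|k|/\mu)$ as a quantity of order $n$. The leading logs are the powers of $n^{-1}\ln(|k|/\mu)$, and the next-to-leading logs have one more factor $1/n$. To resum both we need the RG functions to the second order and the amplitudes to the first. The argument $k$ below means that the couplings are run to the scale $|k|$ by means of (\ref{integrals}). The relative errors are $\mathcal O(n^{-2})$.

\head{The $\sigma$ two-point function.} Since $\sigma$ is not renormalized,
\begin{equation}
\langle\sigma(k)\,\sigma(-k)\rangle=\frac{\mathcal N_d}{|k|^{d-2}}\;\frac{1+w\,p_2(k)}{s(k)} .
\label{sigprop}
\end{equation}
For $K=1$ we have $Y_{01}=n^{-1}\ln z_1$ and $z_1=(n_0u_1+n_1u_0)/n$. The first line of (\ref{integrals}) then gives
\[
u_0\propto\frac{\alpha}{|1-\alpha|}\left(\frac{|1-\alpha|}{1+r\alpha}\right)^{b/(an)} .
\]
In three dimensions, up to a constant normalization and with $\alpha=\alpha(k)$,
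\[
\langle\sigma\sigma\rangle\propto\frac1{|k|}\,\frac{\alpha}{|1-\alpha|(1+r\alpha)}
\left(\frac{1+r\alpha}{|1-\alpha|}\right)^{\frac{8}{9\pi^2N(1+r)}}
\left[1+\frac{40}{9\pi^2N}\,\frac{1+r\alpha^2}{(1+r\alpha)^2}\right].
\]
This expression is invariant, up to a constant, under $\alpha\to1/\alpha$, $r\to1/r$, $N\to rN$. For $r=1$ and $N\to\infty$ its dependence on $\alpha$ reduces to the one found in \cite{source}.

\head{The fermion two-point functions.} The inverse propagator of $\psi^I$ is
\begin{equation}
i\sla k\left(1+\frac{a}{2d}\,x_I(k)\right)\frac{W_I(k)}{W_I(\mu)},\qquad
W_I=u_I^{\eta_1/a}\exp\left(\xi_1Y_{II}+\xi_2x_I\right),
\label{psiprop}
\end{equation}
where
\[
\xi_2=\frac{\eta_1}{a}\left(w-\frac ca\right),\qquad \xi_1=\xi_2+\frac{a}{8(d-1)} .
\]
The first bracket in (\ref{psiprop}) is the one-loop amplitude, computed in the appendix. The Callan-Symanzik equation requires $\dd\ln W_I/\dd t=-\eta_I$. Using (\ref{Ydot}) and $\dot x=ax(x-p_2)+\mathcal O(n^{-3})$, we find
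\[
-\frac{\dd\ln W_I}{\dd t}=\eta_1x_I+\left(\frac{\eta_1b}{a}+a\xi_1-a\xi_2\right)x_I^2+\left(\frac{\eta_1c}{a}+a\xi_2\right)x_Ip_2+\mathcal O(n^{-3}),
\]
which is (\ref{eta}). In three dimensions
\[
\frac{\eta_1}a=\frac18,\qquad\frac a{2d}=\frac{32}{9\pi^2},\qquad
\xi_1=\frac{22}{3\pi^2}-\frac38,\qquad\xi_2=\frac6{\pi^2}-\frac38 .
\]
The dualities permute the functions (\ref{psiprop}).

\section{The $N_0=\infty$ limit}

Take $K=1$ and send $n_0\to\infty$ with $n_1$ and $X=n_1x_1\in[0,1]$ fixed. Then $x_0\to0$ and $p_j\to X^j/n_1^{j-1}$. The only remnant of the zeroth set is a Gaussian term proportional to $|k|^{d-2}|\sigma(k)|^2$. Formula (\ref{replicator}) gives
\begin{equation}
\dot X=X^2(1-X)\left[\frac a{n_1}+\frac{bX+cX^2}{n_1^2}+\mathcal O(n_1^{-3})\right].
\end{equation}
In three dimensions this Gaussian term is the boundary action of a free four-dimensional scalar with Neumann condition. We thus obtain the fermionic boundary model of \cite{dln}, which interpolates between free fermions at $X=0$ and the Gross-Neveu theory at $X=1$. With the coefficients (\ref{abc3}), its beta function is extended from the first to the second order, exactly in the coupling.

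\section{Models with two-component spinors}

Now let $d=3$ and $n_I=2N_I$. Odd loops need not vanish, and the relative signs of the $\lambda_I$ matter. A loop with $j$ vertices has weight $j/2-1$, and each vertex on the open line has weight $1/2$.

The field $\sigma$ is parity odd. The momenta of a three-$\sigma$ function lie in a plane, and reflection in that plane shows that the function vanishes (see also \cite{archi}). In particular the triangle loop is zero, so an odd loop has weight at least $3/2$.

A self-energy graph with one odd loop has at least three vertices on the open line, hence weight at least $3$. A vertex graph with one odd loop has an even number of vertices on the open line. If there are two, the rest of the graph is a three-$\sigma$ function and vanishes. If there are four or more, the weight relative to the tree vertex is at least $3$. Graphs with two odd loops also have weight at least $3$.

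Therefore all the second-order results of this paper hold for two-component spinors. In particular, the fixed points with $\lambda_I/\lambda_0=\pm1$ found in \cite{source} are not displaced at the order $1/N^2$. They are nondegenerate zeros of the first-order beta functions, so they persist to all orders, with displacements that are at most $\mathcal O(1/N^2)$.

\section{Conclusions}

The flows of \cite{largeN,source} are controlled by the single function $f(x;p)$. To the second order in $1/N$ this function contains three scheme-independent numbers, given in (\ref{abc}). They determine the trajectories for any number of sets, the exponent (\ref{omega}) and, together with the fermion anomalous dimension, the propagators at the next-to-leading-log level. The polynomial form of $f$ alone implies that, to all orders, the flow is a gradient flow and can be integrated in terms of hyperlogarithms.

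The coefficients of the third order would require the $1/N^3$ term of $\Delta_\sigma$, which to my knowledge has not been computed. In the scalar models the second order involves the $\varphi^6$ couplings and remains open.

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix: the two-loop graphs}

Without closed loops we have one fermion coupled to a Gaussian field with propagator proportional to $|k|^{2-d}$. I regularize analytically and use minimal subtraction. This fixes the two constants in $\lambda_I^2\to\lambda_I^2(1+vx_I)$ and $\psi^I\to(1+v'x_I)\psi^I$, and hence the scheme of the full theory to the order needed.

Let $\int_k=\int\dd^dk/\Omega_d$, where $\Omega_d$ is the area of the unit sphere. The fermion propagator is $S(k)=1/(i\sla k)$. A $\sigma$-line with its two vertices gives $g_0\mathcal D(k)$, with $\mathcal D(k)=|k|^{2-d-\delta}$. The renormalized coupling is $g=x\,\mathcal N_d\Omega_d/(2\pi)^d=\kappa_1x$. With $\nu=(d-2)/d$ we have
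\[
\nu g=\eta_1x,\qquad(1+\nu)g=\tfrac12ax .
\]

\head{One-loop integrals.} I use
\[
\int_k\frac1{(k^2)^l((k+q)^2)^{l'}}=\frac{\Gamma(h)\Gamma(h-l)\Gamma(h-l')\Gamma(l+l'-h)}{2\,\Gamma(l)\Gamma(l')\Gamma(d-l-l')}\,(q^2)^{h-l-l'} .
\]
A factor $k_\mu$ in the numerator multiplies the result by $-q_\mu(h-l)/(d-l-l')$. Omitting an overall $|q|^{-\delta}$ and the terms $\mathcal O(\delta)$,
\begin{align}
-\int_k\mathcal D(k)S(k+q)&=i\sla q\,A,\qquad A=\frac\nu\delta+\frac{1+\nu}d,\label{i1}\\
\int_k\mathcal D(k)S(k+q)^2&=-\frac1\delta-\frac1{d-2},\label{i2}\\
V(q)\equiv\int_k\mathcal D(k)S(k+q)S(k)&=-\frac1\delta,\label{i3}\\
\int_k\mathcal D(k)S(k+q)^2S(k)&=\frac{S(q)}{d-2}.\label{i4}
\end{align}
The inverse propagator is $i\sla q(1+g_0A|q|^{-\delta})$. Its finite part at $|q|=\mu$ is $1+(1+\nu)g/d=1+ax/(2d)$, as used in (\ref{psiprop}).

\head{Two-loop vertices.} Consider the vertices of $\overline\psi\psi$ and $\overline\psi\gamma_\mu\psi$ at zero external momenta. In the absence of closed loops the first is the Yukawa vertex. The second gives the wave-function renormalization, by the Ward identity. Minimal counterterms do not depend on the infrared regulator \cite{vlad}, so I restrict the last loop momentum to $|q|>M$.

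Under the angular average,
\[
q^2S^2=-1,\qquad q^2S\gamma_\mu S\to\nu\gamma_\mu,\qquad S\,q_\mu\sla q\,S\to-\gamma_\mu/d .
\]
So the one-loop correction, relative to the tree vertex, is $c_1g_0\int_M^\infty\dd q/q^{1+\delta}$, with $c_1=-1$ for $\overline\psi\psi$ and $c_1=\nu$ for $\overline\psi\gamma_\mu\psi$.

There are six two-loop graphs for each vertex. Their coefficients of $g_0^2\int_M^\infty\dd q/q^{1+2\delta}$ are
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c}
 &\overline\psi\psi&\overline\psi\gamma_\mu\psi\\\hline
\text{ladder}&\frac1\delta+\frac1{d-2}&\nu A+\frac\nu d\\
\text{two self-energy insertions}&2A&-2\nu A\\
\text{two Yukawa-vertex corrections}&\frac2\delta&-\frac{2\nu}\delta\\
\text{crossed ladder}&-\frac1{d-2}&\frac1d\\\hline
\text{sum}\equiv\frac{c_2}\delta+c_3&\frac{3+2\nu}\delta+\frac{2(1+\nu)}d&-\frac{\nu^2+2\nu}\delta+\frac{1-\nu^2}d
\end{array}
\]
The second and third rows are $-2Ac_1$ and $2Vc_1$. The scalar ladder and crossed ladder follow from (\ref{i2}) and (\ref{i4}). In the vector ladder the inner vertex is
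\[
\partial_\mu(\sla qA|q|^{-\delta})=|q|^{-\delta}\left(A\gamma_\mu-\nu\,q_\mu\sla q/q^2+\mathcal O(\delta)\right).
\]
In the vector crossed ladder, $S\gamma_\mu S=i\partial_\mu S$ reduces the fermion line to $S(q)\,i\partial_\mu V(q)=|q|^{-\delta}\sla q\,q_\mu/q^4$.

Each vertex $\Gamma$ therefore satisfies
\[
-M\frac{\partial\ln\Gamma}{\partial M}=c_1g_0M^{-\delta}+\left(\frac{c_2-c_1^2}{\delta}+c_3\right)g_0^2M^{-2\delta}.
\]
The one-loop coupling renormalization is $g_0=\mu^\delta g\,(1+2(1+\nu)g/\delta)$. It cancels the pole in both columns, because $c_2-c_1^2=-2(1+\nu)c_1$.

At $M=\mu$ the renormalized one-loop vertices equal their tree values. The Callan-Symanzik equation then identifies the anomalous dimension of each vertex with $-M\partial_M\ln\Gamma$ at $M=\mu$, which is $c_1g+c_3g^2$. The vector vertex gives $\eta$, and the vector minus the scalar vertex gives $\dot\lambda/\lambda$:
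\begin{align}
\eta\big|_{p=0}&=\nu g+\frac{1-\nu^2}{d}g^2=\eta_1x+\frac{a^2x^2}{4d(d-1)},\label{etaq}\\
\tfrac12f\big|_{p=0}&=(1+\nu)g-\frac{(1+\nu)^2}{d}g^2=\frac{ax}2-\frac{a^2x^2}{4d}.\label{fq}
\end{align}
Formula (\ref{fq}) is $b=-a^2/(2d)$.

\head{The correction to the $\sigma$-line.} The first correction to the renormalized $\sigma$-propagator is a factor
\[
1+p_2\left(w-a\ln\frac{|q|}{\mu}\right),
\]
where the logarithm is fixed by (\ref{replicator}) and $w$ is a constant. In the self-energy and in the non-singlet vertices, the only terms proportional to $xp_2$ come from inserting this factor into the one-loop graphs. There the $\sigma$-line carries the momentum $q$, so at $M=\mu$ the insertion simply replaces $c_1g$ by $c_1g(1+wp_2)$.

This gives the form (\ref{eta}) of $\eta$, and the anomalous dimension of $\overline\psi T\psi$ used in section 2. Finally, $w$ is fixed by the value of $\eta$ at the fixed point:
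\[
\eta_1w=\eta_2-\frac{a^2}{4d(d-1)}=\frac{a\eta_1}{2}\left[B-\frac4{d(d-2)}\right].
\]

\end{document}
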